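\documentclass[12pt, a4paper]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\e}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\title{A logarithmic Sobolev inequality for stable densities\\ and sharp rates in the entropic central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the speed at which normalized sums of independent and identically distributed random variables approach a symmetric stable law of index $\lambda$ in relative entropy. For $1<\lambda<2$ we prove that the relative entropy is at most a constant times Toscani's relative fractional Fisher information. When this information is finite, the rate $n^{-(2-\lambda)/\lambda}$ follows. It is the square of the rate known so far, and it is optimal. We then drop all assumptions on Fisher information and show, for every $0<\lambda<2$, that the rate is determined by an explicit leading term involving a single summand. This gives exact asymptotics for Pareto and Linnik summands and, for $1<\lambda<2$, optimal Berry--Esseen bounds under the classical tail condition. Below a critical value of the tail exponent, the entropic rate is slower than the square of the rate in total variation.
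\end{abstract}

\noindent{\bf Keywords.} Central limit theorem; Stable laws; Relative entropy; Fractional Fisher information; Logarithmic Sobolev inequality; Berry--Esseen bounds.

\section{Introduction}

Let $X_1,X_2,\dots$ be independent copies of a real random variable $X$, let $0<\lambda<2$, and set
\begin{equation}\label{sum}
T_n=\frac{X_1+\dots+X_n}{n^{1/\lambda}}.
\end{equation}
Let $Z$ be the symmetric stable variable whose density $\omega$ has Fourier transform $\widehat\omega(\xi)=e^{-|\xi|^\lambda}$. We say that $X$ is in the domain of normal attraction of $Z$ if $T_n$ converges weakly to $Z$. Our subject is the size of the relative entropy
\[
H(T_n|\,Z)=H(f_n|\,\omega)=\int_\R f_n(x)\log\frac{f_n(x)}{\omega(x)}\,dx,
\]
where $f_n$ is the density of $T_n$ (the entropy is infinite if there is no density).

Bobkov, Chistyakov and G\"otze \cite{BCG-en} proved that, for attracted $X$, this quantity tends to zero as soon as it is finite for one value of $n$. They obtained a similar result for the relative Fisher information in \cite{BCG-fi}. Neither theorem gives a rate. A rate was found by Toscani, who introduced in \cite{To-Fish}, for $1<\lambda<2$, the relative fractional Fisher information of a variable $X$ with density $f$,
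\begin{equation}\label{fish}
I_\lambda(X)=\int_\R\left(\frac{\mD_{\lambda-1}f(x)}{f(x)}+\frac x\lambda\right)^2f(x)\,dx.
\end{equation}
Here $\mD_{\lambda-1}$ is a fractional derivative, recalled in Section \ref{score}. The main convergence result of \cite{To} (Theorem 6 there) concerns centered variables in the domain of normal attraction for which both $I_\lambda(X)$ and the classical Fisher information $I(X)=\int (f')^2/f$ are finite. It states that
\begin{equation}\label{old}
H(T_n|\,Z)\le C_\lambda(X)\,n^{-(2-\lambda)/(2\lambda)}\,I_\lambda(X)^{1/2},
\end{equation}
with a constant that depends on $X$ in an unspecified way.

Much more is known in other distances. We refer to \cite{Hall, CW} for the uniform distance, to \cite{JS, Xu} for transport distances, to \cite{Tas} for the uniform distance between densities, and to Li, Xu and Yang \cite{LXY} for optimal rates in total variation. None of these distances dominates the relative entropy, and \eqref{old} is the best entropic rate of which we are aware.

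The square root in \eqref{old} appears because the entropy is estimated in \cite{To} by $I_\lambda^{1/2}$. Our first result is that the stable density satisfies a logarithmic Sobolev inequality of the usual linear form,
\begin{equation}\label{lsi}
H(X|\,Z)\le K_\lambda\, I_\lambda(X),\qquad
K_\lambda=\frac12\left(\frac{\pi B_\lambda}{\sin(\pi/\lambda)}\right)^2,\quad B_\lambda=\sup_\R\frac{|\omega'|}{\omega}.
\end{equation}
For centered $X$ this gives
\begin{equation}\label{new}
H(T_n|\,Z)\le K_\lambda\, n^{-(2-\lambda)/\lambda}\,I_\lambda(X),\qquad n\ge1.
\end{equation}
Compared with \eqref{old}, the exponent is doubled, the constant depends only on $\lambda$, and the hypothesis on $I(X)$ is removed. We show that no faster rate holds, even under all the hypotheses of \cite{To}.

Finiteness of $I_\lambda(X)$ remains a strong requirement. In the Gaussian case, Barron's entropic central limit theorem \cite{Bar} was first made quantitative under a Poincar\'e inequality \cite{ABBN, JB}. Later, Bobkov, Chistyakov and G\"otze \cite{BCG-ed} found the exact rate assuming only moments and finite entropy. Our second result takes the corresponding step for stable laws. Let $\widetilde f_n$ be the density of $n^{-1/\lambda}X+(1-1/n)^{1/\lambda}Z$, with $X$ and $Z$ independent. This is the sum \eqref{sum} with all summands but one replaced by stable ones. For $n\ge2$ put
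\begin{equation}\label{lead}
\ell_n=n(\widetilde f_n-\omega),\qquad \Lambda_n=\int_\R\Phi\Big(\frac{\ell_n}{\omega}\Big)\,\omega\,dx,
\end{equation}
where $\Phi(u)=(1+u)\log(1+u)-u$ for $u>-1$, extended continuously by $\Phi(u)=|u|\log_2(1+|u|)$ for $u\le-1$. Let $0<\lambda<2$, and assume only that $X$ is in the domain of normal attraction and that some $H(T_m|\,Z)$ is finite. We prove that, for every rate $r_n$ satisfying a doubling condition,
\begin{equation}\label{iff}
H(T_n|\,Z)=O(r_n)\quad\Longleftrightarrow\quad\Lambda_n=O(r_n),
\end{equation}
and that in this case $H(T_n|\,Z)=\Lambda_n+o(r_n)$. The function $\ell_n$ is the first term of Bergstr\"om's expansion \cite{Ber, CW}, and \eqref{iff} is an entropic counterpart of Hall's two-sided estimates in the uniform distance \cite{Hall}.

Since $\ell_n$ depends linearly on the difference between the laws of $X$ and $Z$, it is easy to estimate. Let $1<\lambda<2$, and let $X$ be centered and satisfy the classical condition
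\begin{equation}\label{tail}
P(\pm X>x)=c_\lambda x^{-\lambda}+O(x^{-\lambda-\delta})\quad (x\to+\infty),\qquad c_\lambda=\frac{\Gamma(\lambda)}{\pi}\sin\frac{\pi\lambda}2,
\end{equation}
for some $\delta>0$. We obtain $H(T_n|\,Z)=O(r_n(\delta))$, where
\begin{equation}\label{rates}
r_n(\delta)=\begin{cases}
n^{-\delta/(1-\delta)}, & 0<\delta<1-\lambda/2,\\
n^{-(2-\lambda)/\lambda}\log n, & \delta=1-\lambda/2,\\
n^{-2\delta/\lambda}, & 1-\lambda/2<\delta<2-\lambda,\\
n^{-2(2-\lambda)/\lambda}\log^2 n, & \delta=2-\lambda,\\
n^{-2(2-\lambda)/\lambda}, & \delta>2-\lambda.
\end{cases}
\end{equation}
Each of the five rates is optimal, and in the last case we find the exact constant. The first two rates are slower than the square of the rate in total variation.

Section \ref{score} collects what we need about the fractional Fisher information. Inequality \eqref{lsi} is proved in Section \ref{entropies}. Section \ref{conv} contains \eqref{new}, its optimality, and the equivalence \eqref{iff}. The rates \eqref{rates} are derived in Section \ref{be}. The Appendix contains the estimates of stable densities, the properties of an auxiliary functional, and the examples of Pareto and Linnik.

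\section{Fractional scores and fractional Fisher information}\label{score}

We write $\br x=1+|x|$ and $\widehat f(\xi)=\int e^{-i\xi x}f(x)\,dx$. The density of $t^{1/\lambda}Z$ is denoted by $\omega_t$, so that $\omega_s*\omega_t=\omega_{s+t}$. The letters $C,c$ denote positive constants, which never depend on $n$ or $x$, and $a\asymp b$ means $cb\le a\le Cb$. We shall often use the Csisz\'ar--Kullback--Pinsker inequality $\|f-g\|_1^2\le2H(f|\,g)$ and the classical bounds (see the Appendix)
\begin{equation}\label{om}
\omega(x)\asymp\br x^{-1-\lambda},\qquad |\omega^{(k)}(x)|\le C_k\br x^{-1-\lambda-k}.
\end{equation}
In particular the constant $B_\lambda$ in \eqref{lsi} is finite.

In this section and the next, $1<\lambda<2$, and $X$ has a density $f$ and satisfies $E|X|<\infty$. The operator $\mD_{\lambda-1}$ is the Fourier multiplier with symbol $i\,{\rm sgn}(\xi)|\xi|^{\lambda-1}$. Consider the tempered distribution
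\[
J=\mD_{\lambda-1}f+\frac x\lambda f .
\]
Its Fourier transform is
\begin{equation}\label{Jhat}
\widehat J(\xi)=\frac i\lambda\,e^{-|\xi|^\lambda}\psi'(\xi),\qquad\text{where}\quad\psi(\xi)=e^{|\xi|^\lambda}\widehat f(\xi).
\end{equation}
Thus $J=0$ exactly when $f=\omega$. If $J=uf$ with $Eu(X)^2<\infty$, then $u$ is the relative fractional score of \cite{To-Fish}, and
\[
I_\lambda(X)=Eu(X)^2=\int_\R\frac{J^2}f\,dx.
\]
Otherwise $I_\lambda(X)=\infty$. This is the precise meaning of \eqref{fish}. In \cite{To-Fish, To} the integral is written over $\{f>0\}$; the requirement that $J$ vanish almost everywhere on $\{f=0\}$ is implicit there, since the identity $J=uf$ is used in the proof of \cite[Lemma 1]{To-Fish}. When $I_\lambda(X)<\infty$ we have $\|J\|_1\le I_\lambda(X)^{1/2}$ and $Eu(X)=\widehat J(0)=EX/\lambda$.

The following inequality of Blachman--Stam type is due to Toscani.

\begin{thm}[\cite{To-Fish}]\label{stam}
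Let $X_1,\dots,X_n$ be independent and centered, with $I_\lambda(X_j)<\infty$. If $a_j>0$ and $\sum a_j^\lambda=1$, then
\[
I_\lambda\Big(\sum a_jX_j\Big)\le\sum a_j^2\,I_\lambda(X_j).
\]
\end{thm}

Indeed, the function $\psi$ of $S=\sum a_jX_j$ is $\prod\psi_j(a_j\xi)$. By \eqref{Jhat}, the score of $S$ is then $E[\sum a_ju_j(X_j)\,|\,S]$, and the variables $u_j(X_j)$ are independent and centered.

We record two more facts. If $k$ is a probability density, $h\ge0$, and $g\in L^1$ vanishes where $h$ does, the Cauchy--Schwarz inequality gives $(g*k)^2\le(h*k)\,((g^2/h)*k)$. Hence
\begin{equation}\label{contr}
\int_\R\frac{(g*k)^2}{h*k}\,dx\le\int_\R\frac{g^2}h\,dx .
\end{equation}
Next, let $X=Z+Y$, with $Y$ integrable and independent of $Z$. From $\mD_{\lambda-1}\omega=-x\omega/\lambda$ we get
\begin{equation}\label{ZY}
J(x)=\frac1\lambda E\big[Y\omega(x-Y)\big],\qquad I_\lambda(X)=\frac{E\big[E(Y|X)^2\big]}{\lambda^2}\le\frac{EY^2}{\lambda^2}.
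\end{equation}

\section{Entropy inequalities}\label{entropies}

As in \cite{To}, we join $f$ to $\omega$ by the fractional Fokker--Planck flow. For $t>0$ put
\[
\alpha=\alpha(t)=e^{-t/\lambda},\qquad\beta=\beta(t)=(1-e^{-t})^{1/\lambda},
\]
and let $k_t(x)=\beta^{-1}\omega(x/\beta)$. Then $|k_t'|\le(B_\lambda/\beta)k_t$. For $Z$ independent of $X$, the density of $\alpha X+\beta Z$ is
\[
g_t(x)=\int_\R k_t(x-\alpha y)f(y)\,dy.
\]
We set
\[
h(t)=H(g_t|\,\omega),\qquad w_t=\frac{g_t'}{g_t}-\frac{\omega'}\omega,
\]
and note that $|w_t|\le2B_\lambda/\beta$. The substitution $z=e^{-t}$ gives
\begin{equation}\label{beta}
\int_0^\infty\frac{\alpha(t)}{\beta(t)}\,dt=\int_0^1z^{1/\lambda-1}(1-z)^{-1/\lambda}\,dz=\frac\pi{\sin(\pi/\lambda)} .
\end{equation}

The step that we add to the argument of \cite{To} is the next lemma. It bounds the classical relative Fisher information at time $t$ by the entropy dissipated up to that time. For diffusions, this role is played by the reverse local logarithmic Sobolev inequality \cite[Section 5.5]{BGL}. Here the bound comes from the boundedness of the stable score.

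\begin{lem}\label{reverse}
For every $t>0$,
\[
h(t)+\frac{\beta^2}{2B_\lambda^2}\int_\R w_t^2\,g_t\,dx\le H(f|\,\omega).
\]
\end{lem}

\begin{proof}
Since $\alpha^\lambda+\beta^\lambda=1$, both
\[
P_x(y)=\frac{f(y)k_t(x-\alpha y)}{g_t(x)}\qquad\text{and}\qquad Q_x(y)=\frac{\omega(y)k_t(x-\alpha y)}{\omega(x)}
\]
are probability densities in $y$. The relative entropy of the joint density $g_t(x)P_x(y)$ with respect to $\omega(x)Q_x(y)$ equals $H(f|\,\omega)$. By the chain rule,
\[
H(f|\,\omega)=h(t)+\int_\R H(P_x|\,Q_x)\,g_t(x)\,dx.
\]
On the other hand, differentiation under the integral sign gives
\[
w_t(x)=\int_\R\frac{k_t'}{k_t}(x-\alpha y)\,\big(P_x(y)-Q_x(y)\big)\,dy .
\]
Hence $w_t(x)^2\le(B_\lambda/\beta)^2\|P_x-Q_x\|_1^2\le2(B_\lambda/\beta)^2H(P_x|\,Q_x)$, and the lemma follows.
\end{proof}

Assume from now on that $\mathcal I=I_\lambda(X)$ is finite, and define
\[
J_t(x)=\alpha\int_\R k_t(x-\alpha y)J(y)\,dy .
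\]
By \eqref{contr},
\begin{equation}\label{Jt}
\|J_t\|_1^2\le\int_\R\frac{J_t^2}{g_t}\,dx\le\alpha^2\,\mathcal I .
\end{equation}
The following is the integrated form of the dissipation identity of \cite{To}; see \cite{Jo} for a related de Bruijn identity. We prove it because our hypotheses are weaker.

\begin{lem}\label{diss}
The entropy $H(f|\,\omega)$ is finite, $h(t)\to0$ as $t\to\infty$, and
\begin{equation}\label{deb}
H(f|\,\omega)-h(t)=\int_0^t\!\!\int_\R J_\tau w_\tau\,dx\,d\tau,\qquad t>0.
\end{equation}
\end{lem}

\begin{proof}
We have $\widehat g_t(\xi)=e^{-|\xi|^\lambda}\psi(\alpha\xi)$ and $\widehat J_t(\xi)=\alpha\widehat J(\alpha\xi)e^{-|\beta\xi|^\lambda}$. By \eqref{Jhat}, $\partial_t\widehat g_t=i\xi\widehat J_t$. Since $\widehat J$ is bounded, Fourier inversion gives the pointwise identity
\begin{equation}\label{FP}
\partial_tg_t=J_t'.
\end{equation}

Let $\tau$ range over an interval $[s,t]\subset(0,\infty)$. By \eqref{om} we have $c\,\omega\le g_\tau\le C$ there, so $|\log(g_\tau/\omega)|\le C\log(2+|x|)$. In particular $h(\tau)$ is finite. Moreover, uniformly in $\tau\in[s,t]$,
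\[
\int_\R\big(|J_\tau|+|J_\tau'|\big)\log(2+|x|)\,dx\le C\,E\big[|u(X)|\log(2+|X|)\big]<\infty .
\]
These bounds and the boundedness of $w_\tau$ justify Fubini's theorem and the integration by parts in
\begin{equation}\label{st}
h(s)-h(t)=-\int_s^t\!\!\int_\R\Big(1+\log\frac{g_\tau}\omega\Big)J_\tau'\,dx\,d\tau=\int_s^t\!\!\int_\R J_\tau w_\tau\,dx\,d\tau .
\end{equation}
The last inner integral is at most $2B_\lambda\mathcal I^{1/2}\alpha/\beta$ in absolute value, which is integrable on $(0,\infty)$ by \eqref{beta}.

As $s\to0$, $g_s$ converges weakly to $f$. Lower semicontinuity of the relative entropy and Lemma \ref{reverse} give $h(s)\to H(f|\,\omega)$. Letting $s\to0$ in \eqref{st}, we obtain \eqref{deb} and the finiteness of $H(f|\,\omega)$.

Finally, $\log\omega$ is $B_\lambda$-Lipschitz. For $a\in\R$ this gives
\[
H(\beta Z+a|\,Z)=-\log\beta+E\log\frac{\omega(Z)}{\omega(\beta Z+a)}\le-\log\beta+B_\lambda\big((1-\beta)E|Z|+|a|\big).
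\]
By convexity, $h(t)\le-\log\beta+B_\lambda((1-\beta)E|Z|+\alpha E|X|)$, which tends to zero as $t\to\infty$.
\end{proof}

We now combine the two lemmas. Let $D(t)=H(f|\,\omega)-h(t)$. Apply the Cauchy--Schwarz inequality in \eqref{deb}, and then \eqref{Jt} and Lemma \ref{reverse}. We get
\[
D(t)\le B_\lambda\mathcal I^{1/2}\int_0^t\frac{\alpha(\tau)}{\beta(\tau)}\sqrt{2D(\tau)}\,d\tau .
\]
Let $V(t)$ be the right-hand side increased by $\e>0$. Since $D\le V$, we have $(\sqrt{2V})'\le B_\lambda\mathcal I^{1/2}\alpha/\beta$. By \eqref{beta},
\[
\sqrt{2D(t)}\le\sqrt{2\e}+\frac{\pi B_\lambda}{\sin(\pi/\lambda)}\,\mathcal I^{1/2}.
\]
Letting $\e\to0$ and $t\to\infty$ gives \eqref{lsi}.

For large $\mathcal I$ one can do better. In this paragraph the constants depend only on $\lambda$. If $\phi$ is bounded and $1$-Lipschitz, \eqref{FP} and \eqref{Jt} give
\[
|E\phi(X)-E\phi(Z)|\le\int_0^\infty\|J_t\|_1\,dt\le\lambda\mathcal I^{1/2}.
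\]
Hence $E|X|\le E|Z|+\lambda\mathcal I^{1/2}$. Next, fix $p>1$ with $2-1/p<\lambda$. Then
\[
\|J_t'\|_p\le\|J\|_1\|k_t'\|_p\le\mathcal I^{1/2}\beta^{-2+1/p}\|\omega'\|_p,
\]
which is integrable over $0<t<1$. Since $\|g_1\|_p\le\|k_1\|_p$, \eqref{FP} gives $\|g_s\|_p\le C(1+\mathcal I^{1/2})$ for $0<s<1$, and the same bound holds for the weak limit $f$. By Jensen's inequality and \eqref{om},
\[
H(f|\,\omega)\le\frac p{p-1}\log\|f\|_p+(1+\lambda)\log(1+E|X|)+C\le C\log(2+\mathcal I).
\]
We use this bound for $\mathcal I\ge1$ and \eqref{lsi} for $\mathcal I\le1$. This establishes the following theorem.

\begin{thm}\label{main-lsi}
Let $1<\lambda<2$, and let $K_\lambda$ be as in \eqref{lsi}. Every integrable random variable $X$ with a density satisfies
\[
H(X|\,Z)\le K_\lambda\,I_\lambda(X).
\]
Moreover, with a constant $K_\lambda'$ that depends only on $\lambda$,
\begin{equation}\label{loglsi}
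H(X|\,Z)\le K_\lambda'\,\log\big(1+I_\lambda(X)\big).
\end{equation}
\end{thm}

Inequality \eqref{loglsi} has the correct order for all values of the information:
\begin{equation}\label{profile}
\sup\big\{H(X|\,Z):\ EX=0,\ I_\lambda(X)\le s\big\}\asymp\log(1+s),\qquad s>0.
\end{equation}
The supremum is monotone in $s$, so it suffices to prove the lower bound for small and for large $s$. For small $s$, let $X=Z+Y$, where $Y$ takes each of the values $\pm1$ with probability $\e\le1/4$ and vanishes otherwise. Then $f\ge\omega/2$ and $|J|\le C\e\omega$ by \eqref{ZY}, so $I_\lambda(X)\le C\e^2$. Also $\|f-\omega\|_1=c\e$, so $H(X|\,Z)\ge c\e^2$. For large $s$, let $X=Z+\sigma G$ with $G$ standard Gaussian. Then $I_\lambda(X)\le\sigma^2/\lambda^2$, while the partition defined by the set $\{|x|>\sigma\}$ gives, for $\sigma\ge1$,
\[
H(X|\,Z)\ge P(|X|>\sigma)\log\frac1{P(|Z|>\sigma)}-\log2\ge c\log\sigma-C .
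\]

The second example calls for a comment on \cite[Theorem 4]{To}, which in the arXiv version bounds $H(X|\,Z)$ by $\lambda2^{1/\lambda}\min\{I(X),I(Z)\}^{1/2}I_\lambda(X)^{1/2}$. Since $I(Z+\sigma G)\le\sigma^{-2}$, this expression is at most $2^{1/\lambda}$ in our example, whereas the entropy is unbounded in $\sigma$. So that inequality cannot hold with the stated factor. We have not used it, and its consequence \eqref{old} follows from Theorem \ref{main-rate} below.

\section{Convergence rates in relative entropy}\label{conv}

We begin with the consequences of Theorem \ref{main-lsi} for sums.

\begin{thm}\label{main-rate}
Let $1<\lambda<2$. Under the hypotheses of Theorem \ref{stam},
\[
H\Big(\sum a_jX_j\,\Big|\,Z\Big)\le K_\lambda\sum a_j^2\,I_\lambda(X_j).
\]
In particular \eqref{new} holds for every centered $X$ with $I_\lambda(X)<\infty$.

The rate in \eqref{new} is optimal. For every positive sequence $\e_n\to0$ there is a centered $X$ in the domain of normal attraction of $Z$, with $I(X)<\infty$ and $I_\lambda(X)<\infty$, such that
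\[
\limsup_{n\to\infty}\frac{H(T_n|\,Z)}{\e_n\,n^{-(2-\lambda)/\lambda}}=\infty .
\]
\end{thm}

\begin{proof}
The first part follows from Theorems \ref{stam} and \ref{main-lsi}.

For the second, choose integers $n_j$, $j\ge1$, such that $\e_{n_j}\le8^{-j}$ and the numbers $b_j=n_j^{1/\lambda}$ satisfy $b_1\ge2$ and $b_{j+1}\ge2b_j$. Put $p_j=2^{-j}b_j^{-1-\lambda/2}$. Let $Y$ be uniform on $\{b_j\le|y|<2b_j\}$ with probability $p_j$, and equal to zero with the remaining probability, which is at least $1/2$. Then $Y$ is symmetric and integrable. Let $\varphi$ be the density of the absolutely continuous part of its law, and let $X=Z+Y$.

We have $I(X)\le I(Z)<\infty$ by \eqref{contr}. Also $f\ge\omega/2\ge c\,\omega*\omega$ and, by \eqref{ZY}, $\lambda J=(y\varphi)*\omega$. So \eqref{contr} gives
\[
I_\lambda(X)\le C\int_\R\frac{y^2\varphi(y)^2}{\omega(y)}\,dy\le C\sum_jp_j^2\,b_j^{2+\lambda}=C\sum_j4^{-j}<\infty .
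\]
By \eqref{new}, $X$ is in the domain of normal attraction of $Z$.

The function $\chi(\xi)=E\cos(\xi Y)$ is nonnegative and satisfies $\chi(1/b_j)\le1-(1-\cos1)p_j$. Furthermore $\widehat f_{n_j}(1)=e^{-1}\chi(1/b_j)^{n_j}$ and $n_jp_j=2^{-j}n_j^{-(2-\lambda)/(2\lambda)}\le1$. Therefore
\[
\sqrt{2H(T_{n_j}|\,Z)}\ge\widehat\omega(1)-\widehat f_{n_j}(1)\ge c\,n_jp_j .
\]
It follows that $H(T_{n_j}|\,Z)\ge c\,2^j\e_{n_j}n_j^{-(2-\lambda)/\lambda}$.
\end{proof}

In \cite[Corollary 7]{To} the rate in the homogeneous Sobolev norm of order $k$ is $n^{-(2-\lambda)/(2\lambda(2k+3))}$. We obtain a rate that does not depend on $k$.

\begin{cor}
Let $1<\lambda<2$, and let $X$ be centered with $I_\lambda(X)<\infty$. Then, for every $k\ge0$, as $n\to\infty$,
\[
\|f_n-\omega\|_1+\|f_n-\omega\|_{H^k}=O\big(n^{-(2-\lambda)/(2\lambda)}\big).
\]
\end{cor}

\begin{proof}
The $L^1$ bound follows from \eqref{new}. Since $\mD_{\lambda-1}f=J-xf/\lambda$ is integrable, $|\xi|^{\lambda-1}|\widehat f(\xi)|$ is bounded. By \cite[Theorem 5]{To}, if a density in the domain of normal attraction has a Fourier transform that decays like a power, then $\limsup_n\|f_n\|_{H^k}<\infty$ for every $k$. Let $p=\lfloor n/2\rfloor$, $q=n-p$, $a=(p/n)^{1/\lambda}$ and $b=(q/n)^{1/\lambda}$. Then
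\[
(\widehat f_n-\widehat\omega)(\xi)=(\widehat f_p-\widehat\omega)(a\xi)\,\widehat f_q(b\xi)+\widehat\omega(a\xi)\,(\widehat f_q-\widehat\omega)(b\xi).
\]
Hence $\|f_n-\omega\|_{H^k}\le C(\|f_p-\omega\|_1+\|f_q-\omega\|_1)$ for large $n$.
\end{proof}

In the rest of this section $0<\lambda<2$, and nothing is assumed about Fisher information. Throughout, $p=\lfloor n/2\rfloor$ and $q=\lceil n/2\rceil$. We call a positive sequence $r_n$ \emph{admissible} if $r_p+r_q\le Cr_n$ for all large $n$. Every sequence $n^{-a}(\log n)^b$ is admissible.

We need a substitute for the relative entropy that applies to signed functions. For $g\in L^1(\R)$ let
\[
N_t(g)=\int_\R|g|\log\Big(1+\frac{|g|}{\omega_t}\Big)\,dx,\qquad
\mathcal H_t(g)=\int_\R\Phi\Big(\frac g{\omega_t}\Big)\,\omega_t\,dx .
\]
If $\omega_t+g$ is a probability density, then $\mathcal H_t(g)=H(\omega_t+g|\,\omega_t)$. The functional $N_t$ is convex and increases with $|g|$. We check in the Appendix that, for $a\ge0$ and $\e>0$,
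\begin{gather}
N_t(ag)\le\max(a,a^2)N_t(g),\qquad N_t(g_1+\dots+g_m)\le m\sum_{i=1}^m N_t(g_i),\label{N1}\\
\mathcal H_t(g)\asymp N_t(g),\qquad|\mathcal H_t(g+h)-\mathcal H_t(g)|\le\e N_t(g)+C_\e N_t(h),\label{N2}
\end{gather}
with constants independent of $t$, $g$ and $h$ (in the last inequality $N_t(g)$ is finite).

Because $\omega$ has heavy tails, $N_t$ behaves well under convolution. The proof splits the convolution according to the larger summand, as is customary for subexponential laws.

\begin{lem}\label{convol}
Let $n\ge2$, $\|g\|_1\le1$ and $\|h\|_1\le1$. Then, with $C$ depending only on $\lambda$,
\[
N_n(g*h)\le C\big(\|h\|_1N_p(g)+\|g\|_1N_q(h)\big).
\]
\end{lem}

\begin{proof}
Put $g^y(x)=|g(x-y)|\mathbf 1_{\{|x-y|\ge|y|\}}$, and define $h^y$ in the same way. Then
\[
|g*h|\le\int_\R|h(y)|\,g^y\,dy+\int_\R|g(y)|\,h^y\,dy .
\]
By \eqref{om}, $\omega_t(x)\asymp t\,(t^{1/\lambda}+|x|)^{-1-\lambda}$. Since $n/3\le p\le n$, it follows that $\omega_n(z+y)\ge c\,\omega_p(z)$ whenever $|y|\le|z|$. Hence, for every $y$,
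\[
N_n(g^y)=\int_{|z|\ge|y|}|g(z)|\log\Big(1+\frac{|g(z)|}{\omega_n(z+y)}\Big)\,dz\le CN_p(g).
\]
The measure $|h(y)|\,dy$ has mass at most one, and $N_n(0)=0$. So Jensen's inequality gives $N_n(\int|h(y)|g^y\,dy)\le C\|h\|_1N_p(g)$. The other term is treated in the same way, and \eqref{N1} concludes the proof.
\end{proof}

We shall also use an elementary remark.

\begin{lem}\label{rec}
Let $x_n\ge0$ be finite for $n\ge n_0$. Suppose that $x_n\le y_n+\e_n(x_p+x_q)$ for all large $n$, where $y_n\ge0$ is bounded and $\e_n\to0$. Then $(x_n)_{n\ge n_0}$ is bounded, and $x_n\le y_n+o(1)$.
\end{lem}

\begin{proof}
Choose $n_1\ge2n_0+2$ such that the inequality holds, with $\e_n\le1/4$, for all $n\ge n_1$. By induction, $x_n\le\max\{2\sup_m y_m,\ \max_{n_0\le m<n_1}x_m\}$. The second claim follows from the first.
\end{proof}

\begin{thm}\label{main-lead}
Let $0<\lambda<2$, let $X$ be in the domain of normal attraction of $Z$, and assume that $H(T_m|\,Z)<\infty$ for some $m$. Let $\Lambda_n$ be given by \eqref{lead}, and let $r_n$ be admissible. Then $H(T_n|\,Z)=O(r_n)$ if and only if $\Lambda_n=O(r_n)$. In this case
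\[
H(T_n|\,Z)=\Lambda_n+o(r_n).
\]
In particular, $H(T_n|\,Z)/\Lambda_n\to1$ whenever one of these two sequences is admissible.
\end{thm}

\begin{proof}
By \cite[Theorem 1.1]{BCG-en}, weak convergence to a non-extremal stable law and finiteness of one relative entropy imply $H(T_n|\,Z)\to0$. In particular $f_n$ exists for large $n$, and $\|f_n-\omega\|_1\to0$. All indices $n$ below are taken large.

\emph{Step 1: an identity.} Let $\mu$ and $\gamma$ be the laws of $X$ and $Z$. In this step products and powers are convolutions, and measures are identified with their densities, so that $\gamma^n=\omega_n$. For $0\le k\le n$ consider the differences of Lindeberg's replacement scheme,
\[
A_{k,n}=\mu^k\gamma^{n-k}-\gamma^n,\qquad L_n=nA_{1,n},\qquad Q_{k,n}=A_{k,n}-\frac knL_n .
\]
By scaling,
\begin{equation}\label{scal}
H(T_n|\,Z)=\mathcal H_n(A_{n,n}),\qquad\Lambda_n=\mathcal H_n(L_n).
\end{equation}
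Write $k=i+j$ with $0\le i\le p$ and $0\le j\le q$. Since $\gamma^n+A_{k,n}=(\gamma^p+A_{i,p})(\gamma^q+A_{j,q})$, we have
\[
A_{k,n}=A_{i,n}+A_{j,n}+A_{i,p}A_{j,q}.
\]
By telescoping,
\[
A_{i,n}=\sum_{l=0}^{i-1}(\mu-\gamma)\gamma^{q-1}\,(\gamma^p+A_{l,p})=\frac inL_n+L_qU,\qquad U=\frac1q\sum_{l=1}^{i-1}A_{l,p}.
\]
In the same way $A_{j,n}=\frac jnL_n+L_pV$, with $V=\frac1p\sum_{l=1}^{j-1}A_{l,q}$. Therefore
\begin{equation}\label{id}
Q_{k,n}=A_{i,p}*A_{j,q}+U*L_q+L_p*V .
\end{equation}
Since $i-1\le q$ and $A_{0,p}=0$, the function $U$ is a convex combination of the $A_{l,p}$. Likewise $V$ is a convex combination of the $A_{l,q}$.

\emph{Step 2: the factors in \eqref{id} are small in $L^1$.} Let $a_n=\max_k\|A_{k,n}\|_1$. For large $k$ we have $\|A_{k,n}\|_1\le\|f_k-\omega\|_1$, which is small uniformly in $n\ge k$. For fixed $k$, let $S$ and $S'$ have laws $\mu^k$ and $\gamma^k$. Then
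\[
\|A_{k,n}\|_1\le E\,\big\|\omega\big(\cdot-(n-k)^{-1/\lambda}(S-S')\big)-\omega\big\|_1,
\]
which tends to zero by dominated convergence. Hence $a_n\to0$. By \eqref{id},
\begin{equation}\label{Q1}
\|Q_{k,n}\|_1\le a_pa_q+a_p\|L_q\|_1+a_q\|L_p\|_1 .
\end{equation}
Since $\|L_n\|_1\le a_n+\|Q_{n,n}\|_1$, Lemma \ref{rec} shows that $\|L_n\|_1\to0$.

\emph{Step 3: the recursion for the entropies.} Let
\[
M_n=N_n(L_n)+\max_{0\le k\le n}N_n(A_{k,n}).
\]
This number is finite. Indeed, attraction implies $E\log\br X<\infty$ \cite[Chapter 2]{IL}. For $k<n$ the density $\omega_n+A_{k,n}$ is therefore bounded and has a finite logarithmic moment, so its entropy relative to $\omega_n$ is finite by \eqref{om}. For $k=n$ this entropy is $H(T_n|\,Z)$. Thus $N_n(A_{k,n})<\infty$ by \eqref{N2}, and $N_n(L_n)\le n^2N_n(A_{1,n})<\infty$.

We apply Lemma \ref{convol} to the three terms in \eqref{id}. By Step 2, \eqref{N1} and convexity,
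\begin{equation}\label{QN}
\max_kN_n(Q_{k,n})\le\e_n(M_p+M_q),\qquad\text{with }\e_n\to0 .
\end{equation}
Also, by \eqref{N1},
\[
N_n(A_{k,n})\le2N_n(L_n)+2N_n(Q_{k,n}),\qquad N_n(L_n)\le2N_n(A_{n,n})+2N_n(Q_{n,n}).
\]
Together with \eqref{scal} and \eqref{N2}, these inequalities give
\[
M_n\le C\min\{H(T_n|\,Z),\Lambda_n\}+C\e_n(M_p+M_q).
\]

Suppose that one of $H(T_n|\,Z)$ and $\Lambda_n$ is $O(r_n)$. Since $r_n$ is admissible, Lemma \ref{rec} applies to $x_n=M_n/r_n$ and gives $M_n=O(r_n)$. Hence both sequences are $O(r_n)$. By \eqref{QN}, $N_n(Q_{n,n})=o(r_n)$. As $A_{n,n}=L_n+Q_{n,n}$, \eqref{N2} yields, for every $\e>0$,
\[
|H(T_n|\,Z)-\Lambda_n|\le\e M_n+C_\e N_n(Q_{n,n})\le C\e r_n+o(r_n),
\]
with $C$ independent of $\e$. This proves the theorem.
\end{proof}

The symmetry of $Z$ played no part in this proof. We used only strict stability, the two-sided bound on $\omega$ in \eqref{om}, and \cite{BCG-en}. Theorem \ref{main-lead} therefore holds for every non-extremal strictly stable law of index $\lambda<2$.

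\section{Berry--Esseen bounds in relative entropy}\label{be}

We now estimate the leading term under condition \eqref{tail}. Let
\[
R(x)=P(X\le x)-P(Z\le x).
\]

\begin{thm}\label{main-be}
Let $1<\lambda<2$ and $\delta>0$. Let $X$ be centered and satisfy \eqref{tail}, and assume that $H(T_m|\,Z)<\infty$ for some $m$. Then
\[
H(T_n|\,Z)=O(r_n(\delta)),
\]
with $r_n(\delta)$ given by \eqref{rates}. If $\delta>2-\lambda$, then
\begin{equation}\label{exact}
\lim_{n\to\infty}n^{2(2-\lambda)/\lambda}H(T_n|\,Z)=\frac{\kappa^2}2\int_\R\frac{(\omega'')^2}\omega\,dx,\qquad\kappa=\int_\R xR(x)\,dx .
\end{equation}
For every $\delta>0$ there is a symmetric $X$ with a bounded density that satisfies these hypotheses and has $\limsup_nH(T_n|\,Z)/r_n(\delta)>0$.
\end{thm}

\begin{proof}
A centered variable satisfying \eqref{tail} is in the domain of normal attraction of $Z$ \cite[Chapter 2]{IL}, and $r_n(\delta)$ is admissible. By Theorem \ref{main-lead}, it suffices to prove all the statements with $\Lambda_n$ in place of $H(T_n|\,Z)$.

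\emph{Step 1: a pointwise bound.} Since $2-\lambda<1$, we may assume $\delta<1$ when proving the upper bounds and \eqref{exact}. Put $s=\lambda+\delta$, so that $1<s<1+\lambda$. By \eqref{tail} and \eqref{Ztail}, $|R(x)|\le C\br x^{-s}$. Moreover $\int R=EZ-EX=0$.

Let $b=(n-1)^{1/\lambda}$. Integration by parts gives $L_n=nR*\omega_{n-1}'$, so that
\[
v_n(x):=bL_n(bx)=n\int_\R R(by)\,\omega'(x-y)\,dy .
\]
By scaling, and since $\omega_t\asymp\omega$ for $1\le t\le2$,
\begin{equation}\label{Lv}
\Lambda_n=\mathcal H_{n/(n-1)}(v_n)\asymp N_1(v_n).
\end{equation}
Using $\int R=0$, we write $v_n=n(\theta_1+\theta_2+\theta_3)$, where
\begin{align*}
\theta_1(x)&=\int_{|y|\le1}R(by)\big(\omega'(x-y)-\omega'(x)\big)\,dy,\\
\theta_2(x)&=-\omega'(x)\int_{|y|>1}R(by)\,dy,\qquad
\theta_3(x)=\int_{|y|>1}R(by)\,\omega'(x-y)\,dy .
\end{align*}
Let $d_n=b^{-s}$ if $s<2$, $d_n=b^{-2}\log b$ if $s=2$, and $d_n=b^{-2}$ if $s>2$. Then $\int_{|y|\le1}|yR(by)|\,dy\le Cd_n$ for large $n$. The convolution of $\br x^{-s}$ and $\br x^{-2-\lambda}$ is $O(\br x^{-s})$. So \eqref{om} gives
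\begin{equation}\label{theta}
|\theta_1|\le Cd_n\br x^{-3-\lambda},\qquad|\theta_2|\le Cb^{-s}\br x^{-2-\lambda},\qquad|\theta_3|\le Cb^{-s}\br x^{-s}.
\end{equation}
In particular
\begin{equation}\label{vn}
|v_n(x)|\le Cnd_n\br x^{-s}.
\end{equation}

\emph{Step 2: the case $\delta\ge2-\lambda$.} Here $s\ge2$, so $\br x^{-2s}/\omega$ is integrable. Hence
\[
N_1(v_n)\le\int_\R\frac{v_n^2}\omega\,dx\le C(nd_n)^2\asymp r_n(\delta).
\]
If $s>2$, dominated convergence gives
\begin{equation}\label{th1}
b^2\theta_1(x)=\int_{|z|\le b}R(z)\,b\,\big(\omega'(x-z/b)-\omega'(x)\big)\,dz\longrightarrow-\kappa\,\omega''(x),
\end{equation}
while $b^2(\theta_2+\theta_3)\to0$. Thus $b^2v_n/n\to-\kappa\omega''$ pointwise. We have $\Phi(u)\le Cu^2$ on $\R$, $\Phi(u)\sim u^2/2$ at the origin, and $n^2b^{-4}\sim n^{-2(2-\lambda)/\lambda}$. Now \eqref{exact} follows from \eqref{Lv}, \eqref{vn} and dominated convergence.

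\emph{Step 3: the case $\delta<2-\lambda$.} Put $\eta=b^{-\delta}$ and $W=b^{\delta/(1-\delta)}$. Then $nd_n\asymp\eta$ and $\eta W^{1-\delta}=1$. By \eqref{vn} and \eqref{om},
\begin{align*}
N_1(v_n)&\le C\eta\int_1^\infty x^{-s}\log\big(1+(x/W)^{1-\delta}\big)\,dx\\
&\le C\eta^2\int_1^Wx^{1-\lambda-2\delta}\,dx+C\eta W^{1-s}.
\end{align*}
Since $\eta W^{1-s}=\eta^2W^{2-\lambda-2\delta}$, the last term is at most a constant times the one before it. Now $\eta^2\asymp n^{-2\delta/\lambda}$, $\eta^2W^{2-\lambda-2\delta}=W^{-\lambda}\asymp n^{-\delta/(1-\delta)}$ and $\log W\asymp\log n$. Distinguishing the three possible signs of $2-\lambda-2\delta$, we find
\begin{equation}\label{three}
\eta^2\int_1^Wx^{1-\lambda-2\delta}\,dx\asymp r_n(\delta).
\end{equation}
This completes the proof of the upper bounds.

\emph{Step 4: optimality.} For $\delta>2-\lambda$ we use the Pareto law, for which $\kappa\ne0$ (see the Appendix). In the other cases we construct an odd Lipschitz function $R$ with $|R|\le C\br x^{-s}$ and $|R'|\le\omega/2$. Then $f=\omega+R'$ is an even probability density between $\omega/2$ and $3\omega/2$. It satisfies all the hypotheses, and $R$ is the associated difference of distribution functions.

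For $\delta=2-\lambda$ take $R(x)=\e x(1+x^2)^{-3/2}$, with $\e>0$ small. A Taylor expansion in the integral in \eqref{th1} gives $b^2\theta_1(x)=-2\e\,\omega''(x)\log b+O(1)$. Hence $v_n/(nd_n)\to-2\e\omega''$ pointwise, and Fatou's lemma gives $\liminf\Lambda_n/r_n(\delta)>0$.

Let $\delta<2-\lambda$. Choose integers $n_j\ge3$, with corresponding values $b_j$ and $W_j$ of $b$ and $W$, which increase so fast that the intervals $\Delta_j=[\pi b_j,\pi\lceil W_j\rceil b_j]$ are disjoint. Let $R$ be odd, with
\[
R(x)=\e\,x^{-s}\sin(x/b_j)\quad\text{for }x\in\Delta_j,
\]
and $R=0$ elsewhere on $[0,\infty)$. This function is continuous. On $\Delta_j$ we have $x\le2\pi b_j^{1/(1-\delta)}$, and so $1/b_j\le Cx^{\delta-1}$. Hence $|R'(x)|\le C\e x^{-1-\lambda}\le\omega(x)/2$ there, if $\e$ is small. We fix such an $\e$.

Let $n=n_j$ and $2\pi\le x\le W$. The error terms below are uniform in $j$. By \eqref{theta} and \eqref{om}, the terms $\theta_1$, $\theta_2$ and the part of $\theta_3$ where $|y-x|>x/2$ are all $O(b^{-s}x^{-2-\lambda})$. If $|y-x|\le x/2$, then $by\in\Delta_j$ and $|y^{-s}-x^{-s}|\le Cx^{-s-1}|y-x|$. Moreover $\int_\R\sin y\;\omega'(x-y)\,dy=e^{-1}\cos x$. Since $2+\lambda>s+1$, we obtain
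\[
v_n(x)=nb^{-s}\Big(\e\,e^{-1}x^{-s}\cos x+O(x^{-s-1})\Big).
\]
So there is $x_1$, independent of $j$, such that $|v_n(x)|\ge c\,\eta x^{-s}$ on the set
\[
E_j=\{x\in[x_1,W]:\ |\cos x|\ge1/2\}.
\]
On this set $\eta x^{1-\delta}\le1$. For large $j$ it follows that
\[
N_1(v_n)\ge c\,\eta\int_{E_j}x^{-s}\log\big(1+c\,\eta x^{1-\delta}\big)\,dx\ge c\,\eta^2\int_1^Wx^{1-\lambda-2\delta}\,dx .
\]
By \eqref{Lv} and \eqref{three}, $\Lambda_{n_j}\ge c\,r_{n_j}(\delta)$.
\end{proof}

Let us compare with the total variation distance when $\delta<2-\lambda$. By \eqref{vn}, $\|L_n\|_1=O(n^{-\delta/\lambda})$, and by \eqref{Q1}, $a_n\le\|L_n\|_1+o(1)(a_p+a_q)$. Lemma \ref{rec}, applied to $n^{\delta/\lambda}a_n$, gives $\|f_n-\omega\|_1^2=O(n^{-2\delta/\lambda})$. For $\delta\le1-\lambda/2$ this is $o(r_n(\delta))$. In the examples of Step 4 the additional entropy comes from the tails of $T_n$: the ratio $|v_n|/\omega$ grows with $x$ and reaches order one at $x\asymp W$.

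\section{Conclusions}

For $1<\lambda<2$, the relative fractional Fisher information of \cite{To-Fish} controls the relative entropy linearly, as the classical relative Fisher information does for the Gaussian law. This replaces the rate \eqref{old} by the optimal rate \eqref{new}. Independently of any Fisher information, and for all $0<\lambda<2$, the rate in the entropic limit theorem of \cite{BCG-en} is determined, within the domain of normal attraction, by the effect of replacing one stable summand by $X$.

We have not determined the best constant in \eqref{lsi}. Our $K_\lambda$ tends to infinity as $\lambda$ tends to $1$ or to $2$, so the Gaussian inequality is not recovered in the limit. Domains of attraction with slowly varying normalizations are not covered by Theorem \ref{main-lead}.

\section{Appendix}

\subsection{\it Stable densities}

The estimates \eqref{om} are classical \cite[Chapter 2]{Zol}, and we recall their origin. For $x>0$,
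\[
\pi\,\omega^{(k)}(x)={\rm Re}\int_0^\infty(i\xi)^ke^{ix\xi-\xi^\lambda}\,d\xi .
\]
Rotate the path to the ray $\arg\xi=\pi/4$, on which $e^{-\xi^\lambda}=1-\xi^\lambda+O(|\xi|^{2\lambda})$. The constant term contributes a purely imaginary number, and one finds
\[
\omega^{(k)}(x)=\lambda c_\lambda\frac{d^k}{dx^k}x^{-1-\lambda}+O(x^{-1-2\lambda-k}),\qquad x\to+\infty .
\]
Since $\omega$ is smooth, even and strictly positive, this gives \eqref{om}. It also gives
\begin{equation}\label{Ztail}
P(\pm Z>x)=c_\lambda x^{-\lambda}+O(x^{-2\lambda}).
\end{equation}

\subsection{\it The functionals $N_t$ and $\mathcal H_t$}

We have $N_t(g)=\int\Psi(g/\omega_t)\,\omega_t$, where $\Psi(u)=|u|\log(1+|u|)$ is even and convex. For $a>0$ and $u\ne0$, the ratio $\Psi(au)/\Psi(u)$ lies between $a$ and $a^2$. Together with convexity, this proves \eqref{N1}.

The ratio $\Phi/\Psi$ tends to $1/2$ at the origin and to $1$ at $+\infty$, and it equals $1/\log2$ on $(-\infty,-1]$. So it extends to a positive continuous function on $[-\infty,+\infty]$. This proves the first part of \eqref{N2}. It also shows that $\Phi(au)/\Phi(u)\to1$ as $a\to1$, uniformly in $u\ne0$. Given $\e>0$, there is therefore $\rho>0$ such that $|\Phi(u+v)-\Phi(u)|\le\e\Psi(u)$ when $|v|\le\rho|u|$. When $|v|>\rho|u|$, both $\Phi(u+v)$ and $\Phi(u)$ are at most $C(1+1/\rho)^2\Psi(v)$. Hence
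\[
|\Phi(u+v)-\Phi(u)|\le\e\Psi(u)+C_\e\Psi(v),\qquad u,v\in\R,
\]
an inequality of the type used by Brezis and Lieb \cite{BL}. Integration gives the second part of \eqref{N2}.

\subsection{\it Pareto and Linnik distributions}

Let $1<\lambda<2$. The symmetric Pareto density equals $\lambda c_\lambda|x|^{-1-\lambda}$ for $|x|\ge x_0=(2c_\lambda)^{1/\lambda}$ and vanishes elsewhere. It is discontinuous, so its Fisher information is infinite and \eqref{old} does not apply. It has finite relative entropy and satisfies \eqref{tail} for every $\delta$. Since $\lambda c_\lambda\int_\R(1-\cos\xi x)|x|^{-1-\lambda}dx=|\xi|^\lambda$, we have
\[
\widehat f(\xi)=1-|\xi|^\lambda+\frac{\lambda x_0^2}{2(2-\lambda)}\,\xi^2+O(\xi^4).
\]
On the other hand, $\widehat f(\xi)-\widehat\omega(\xi)=i\xi\widehat R(\xi)=\kappa\xi^2+o(\xi^2)$. As $2\lambda>2$, it follows that $\kappa=\lambda x_0^2/(2(2-\lambda))$. By \eqref{exact},
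\[
H(T_n|\,Z)\sim\frac{\lambda^2x_0^4}{8(2-\lambda)^2}\left(\int_\R\frac{(\omega'')^2}\omega\,dx\right)n^{-2(2-\lambda)/\lambda}.
\]

The Linnik law has Fourier transform $(1+|\xi|^\lambda)^{-1}$. It is the main example in \cite{To}, where the rate $n^{-(2-\lambda)/(2\lambda)}$ is obtained for $1<\lambda<2$. We show that the true rate is $n^{-2}$, for every $0<\lambda<2$.

The variable $T_n$ has Fourier transform $(1+|\xi|^\lambda/n)^{-n}$. So it converges weakly to $Z$, and it has a bounded density when $n\lambda>1$. It also has a finite logarithmic moment, and Theorem \ref{main-lead} applies. The Linnik density is $E\,\omega_\tau$, with $\tau$ a standard exponential variable. Hence
\[
\ell_n=n\,E\big[\omega_{1+(\tau-1)/n}-\omega_1\big].
\]
From $\omega_t(x)=t^{-1/\lambda}\omega(t^{-1/\lambda}x)$ and \eqref{om} we get $|\partial_t^2\omega_t|\le Ct^{-2}\omega_t\le C\omega$ for $t\ge1/2$. Since $\tau$ has mean and variance one, Taylor's formula shows that $|n\ell_n|\le C\omega$ and that $n\ell_n\to\ddot\omega/2$ pointwise. Here $\ddot\omega=\partial_t^2\omega_t|_{t=1}$ has Fourier transform $|\xi|^{2\lambda}e^{-|\xi|^\lambda}$. Dominated convergence and Theorem \ref{main-lead} give
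\[
H(T_n|\,Z)\sim\frac1{8n^2}\int_\R\frac{\ddot\omega^2}\omega\,dx .
\]

\end{document}
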